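\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\length}{length}

\title{A short proof of normality for adjoint rigid surfaces in Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao proved that on a smooth Fano threefold which is not a product, the adjoint rigid surfaces with $a$-invariant one are normal fibers of del Pezzo fibrations. We give a shorter proof. The conductor curve and the Hodge index theorem show that a non-normal surface of this kind can only lie on a threefold of anticanonical degree at most $14$ or on a quartic double solid. One vanishing argument then excludes all the remaining threefolds. No nef cone is computed and no divisor classes are enumerated.
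\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In Manin's conjecture, rational points on a Fano variety $X$ are counted outside an exceptional set. Lehmann, Sengupta and Tanimoto \cite{LST} gave a geometric candidate for this set. To compute it on a threefold, one has to know the surfaces $S\subset X$ which are adjoint rigid with $a(S,-K_X)=1$ (see Definition~\ref{def-rigid}).

The surfaces of this kind that move in a dominant family were determined by Beheshti, Lehmann, Riedl and Tanimoto when $-K_X$ is very ample \cite[Theorem~5.3]{BLRT}, and by Burke and Jovinelly in the remaining cases \cite{BJ}. Gao \cite[Theorem~4.1]{Gao} removed the assumption that the surface moves. Our purpose is to simplify the proof of his result.

\begin{mainthm}[Gao]\label{thm-main}
Over an algebraically closed field of characteristic zero, consider a smooth Fano threefold $X$ which is not a product, and an integral surface $S\subset X$ for which $(S,-K_X|_S)$ is adjoint rigid with $a$-invariant one. Then $S$ is normal, and is a del Pezzo surface with at worst Du Val singularities. The linear system $|S|$ is a pencil without base points, and the induced morphism $X\to\bP^1$ is a del Pezzo fibration having $S$ as a reduced fiber.
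\end{mainthm}

The substance of the theorem is that $S$ is normal. Put $L=-K_X$. The proof in \cite{Gao} starts from the facts that $S$ is nef and $L^2S\le9$. It lists the classes with these properties on the $78$ non-product families of Picard rank at least two, using their nef cones and intersection numbers \cite[Proposition~4.13]{Gao}. The unwanted classes are removed by three separate arguments, for conic bundles, for blow-ups of elliptic curves, and for double covers \cite[Lemmas~4.10--4.12]{Gao}. A fourth argument treats Picard rank one.

We bound the degree of $X$ instead of listing the classes of $S$.

\begin{mainthm}[Degree bound]\label{thm-degree}
Let $X$ be any smooth Fano threefold over an algebraically closed field of characteristic zero. Suppose that $X$ contains a non-normal integral surface $S$ for which $(S,L|_S)$ is adjoint rigid with $a$-invariant one. Then either $L^3\le14$, or $L^3=16$ and $L\sim2S$.
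\end{mainthm}

The reason is that $LS^2$ is twice the degree of the conductor curve of $S$, and a comparison of two Euler characteristics shows that this curve is not a line. So $LS^2\ge4$, and the Hodge index inequality $L^3\cdot LS^2\le(L^2S)^2$ bounds $L^3$.

Only ten of the $78$ families survive, together with six of Picard rank one. Their usual descriptions present all of them as complete intersections in toric varieties. We show that Gao's argument for Picard rank one, which concerns weighted complete intersections \cite[Lemma~4.8]{Gao}, extends to this setting: the positivity it requires comes from the assumption that $S$ is not normal. The enumeration and the other three arguments are then unnecessary. We still use the classification of Fano threefolds, but only the part recorded in Theorem~\ref{thm-list}.

The new steps are Lemma~\ref{lem-line}, Theorem~\ref{thm-degree} and the extension just described. The preliminary Lemmas~\ref{lem-reduction} and~\ref{lem-conductor} are \cite[Lemma~5.3]{LT} and \cite[Lemma~4.6]{Gao}. We prove them again, so that no result of \cite{Gao} is assumed. Related vanishing arguments for maps from surfaces to hypersurfaces appear in \cite{BS,BR}. The duality theory of the conductor is classical, see \cite{Reid}, and toric models of Fano threefolds were worked out systematically in \cite{CCGK}.

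Section~\ref{sec-gen} fixes notation and states the classification results we need. Theorem~\ref{thm-degree} is proved in Section~\ref{sec-num}, the vanishing argument is given in Section~\ref{sec-obs}, and Theorem~\ref{thm-main} is deduced in Section~\ref{sec-proof}.

\section{Generalities}\label{sec-gen}

The ground field $k$ is algebraically closed of characteristic zero. We always denote by $X$ a smooth Fano threefold and by $L$ its anticanonical class. Numerical and linear equivalence of divisors agree on $X$.

\subsection{Adjoint rigid surfaces}

\begin{defi}\label{def-rigid}
Let $S\subset X$ be an integral surface, $\Sigma\to S$ a resolution, and $f:\Sigma\to X$ the induced morphism. Put
\[
a(S,L)=\inf\{t\in\bR\mid K_\Sigma+tf^*L\text{ is pseudo-effective}\}.
\]
When this number is positive, $(S,L|_S)$ is called adjoint rigid if $K_\Sigma+a(S,L)f^*L$ has Iitaka dimension zero. Neither notion depends on the resolution.
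\end{defi}

The surfaces in Theorems~\ref{thm-main} and~\ref{thm-degree} therefore satisfy
\begin{equation}\label{eq-rigid}
\kappa(\Sigma,K_\Sigma+f^*L)=0.
\end{equation}

\subsection{The intersection form}

By the Hodge index theorem, the form $(D,D')\mapsto LDD'$ on $\Pic(X)\otimes\bR$ has signature $(1,\rho(X)-1)$. Thus every divisor $D$ satisfies
\begin{equation}\label{eq-hodge}
L^3\cdot LD^2\le(L^2D)^2,
\end{equation}
with equality only if $D$ is numerically proportional to $L$. Riemann--Roch gives
\[
\chi(\cO_X(D))+\chi(\cO_X(-D))=2+\tfrac12LD^2,
\]
so $LD^2$ is even. In particular $L^3$ is even.

\subsection{Fano threefolds of small degree}

The following statements are due to Iskovskikh, Shokurov, Mori and Mukai. For (1) see \cite[Theorem~2.4.5]{IP}. For (2) see the tables in \cite[Chapter~12]{IP} and \cite{MM}, which are ordered by degree in each Picard rank $\rho\ge2$.

\begin{theo}\label{thm-list}
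\leavevmode
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $L^3>6$, then $|L|$ has no base points.
\item Suppose that $X$ is not a product and that one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\Pic(X)=\bZ L$ and $L^3\le8$;
\item $L$ is divisible in $\Pic(X)$ and $L^3\le16$;
\item $\rho(X)\ge2$ and $L^3\le14$.
\end{enumerate}
Then $X$ is of one of the following types, with the data in Table~\ref{tab-list}:
\begin{enumerate}[label={\rm(\Roman*)}]
\item a complete intersection in the smooth locus of a weighted projective space, or a divisor in $\bP^2\times\bP^2$;
\item the blow-up of a threefold $V$ along a smooth curve which is the intersection of two members of $|\cO_V(m)|$;
\item a double cover of a threefold $Y$ branched in a member of $|2M|$;
\item a divisor in a $\bP^2$-bundle over $\bP^1\times\bP^1$.
\end{enumerate}
\end{enumerate}
\end{theo}

\begin{table}[ht]
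\centering\small
\begin{tabular}{@{}clll@{}}
\toprule
type & No. & $L^3$ & data\\
\midrule
I & 1.1 & 2 & $X_6\subset\bP(1^4,3)$\\
 & 1.2 & 4 & $X_4\subset\bP^4$ or $X_{2,4}\subset\bP(1^5,2)$\\
 & 1.3, 1.4 & 6, 8 & $X_{2,3}\subset\bP^5$,\quad $X_{2,2,2}\subset\bP^6$\\
 & 1.11, 1.12 & 8, 16 & $V_1=X_6\subset\bP(1^3,2,3)$,\quad $V_2=X_4\subset\bP(1^4,2)$\\
 & 2.6(a) & 12 & bidegree $(2,2)$ in $\bP^2\times\bP^2$\\
\midrule
II & 2.1, 2.3, 2.5 & 4, 8, 12 & $(V,m)=(V_1,1),\ (V_2,1),\ (V_3,1)$\\
 & 2.4, 2.7 & 10, 14 & $(V,m)=(\bP^3,3),\ (Q,2)$\\
\midrule
III & 2.2, 2.6(b) & 6, 12 & $(Y,M)=(\bP^1\times\bP^2,\cO(1,2)),\ (W,\cO(1,1))$\\
 & 2.8, 3.1 & 14, 12 & $(Y,M)=(\Bl_p\bP^3,2h-e),\ ((\bP^1)^3,\cO(1,1,1))$\\
\midrule
IV & 3.2 & 14 & $X\in|2\xi+2A+3B|$ on $\operatorname{Proj}\operatorname{Sym}(\cO\oplus\cO(-1,-1)^{\oplus2})$\\
\bottomrule
\end{tabular}
\medskip
\caption{Here $Q,V_3\subset\bP^4$ are a smooth quadric and a smooth cubic, and $W\subset\bP^2\times\bP^2$ is a smooth divisor of bidegree $(1,1)$. The classes $h,e$ are those of a plane and of the exceptional divisor. In the last row, $\xi$ is the tautological class and $A,B$ are the pullbacks of the two rulings.}
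\label{tab-list}
\end{table}

\section{Numerical restrictions}\label{sec-num}

From now on, $S\subset X$ is an integral surface satisfying \eqref{eq-rigid}. Let $\nu:T\to S$ be its normalization and $r:\Sigma\to T$ the minimal resolution. The induced maps to $X$ are denoted by $g:T\to X$ and $f:\Sigma\to X$.

\subsection{The normalization and its conductor}

\begin{lemm}\label{lem-reduction}
We have $K_\Sigma\sim f^*K_X$ and $K_T\sim g^*K_X$, and $T$ is a del Pezzo surface with at worst Du Val singularities. Moreover $L^2S\le9$, with equality only if $\Sigma\simeq\bP^2$.
\end{lemm}

\begin{proof}
Some positive multiple of $D=K_\Sigma+f^*L$ is effective. An integral curve $C$ with $D\cdot C<0$ thus has $C^2<0$ and $K_\Sigma\cdot C<-f^*L\cdot C\le0$. It is then a $(-1)$-curve with $f^*L\cdot C=0$. Since $g^*L$ is ample, $r$ contracts $C$, contrary to minimality. So $D$ is nef.

As $D-K_\Sigma$ is nef and big, $|mD|$ is free for all large $m$ by the base point free theorem \cite[Theorem~3.3]{KM}. By \eqref{eq-rigid}, $mD\sim0$ for all large $m$, and hence $D\sim0$. Pushing forward gives $K_T\sim-g^*L$, so $-K_T$ is ample and Cartier and $r$ is crepant. Finally $\Sigma$ is a weak del Pezzo surface, so $L^2S=K_\Sigma^2=10-\rho(\Sigma)$.
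\end{proof}

Let $\fc=\mathcal Hom_S(\nu_*\cO_T,\cO_S)$ be the conductor. It is an ideal both of $\cO_T$ and of $\cO_S$, and defines closed subschemes $\Delta\subset T$ and $Z\subset S$. They are empty exactly when $S$ is normal.

\begin{lemm}\label{lem-conductor}
The subscheme $\Delta$ is a Cartier divisor and $\Delta\sim g^*S$. The divisor $S$ is nef. If $S$ is not normal, then $LS^2>0$.
\end{lemm}

\begin{proof}
Duality for the finite morphism $\nu$, adjunction and Lemma~\ref{lem-reduction} give isomorphisms of $\cO_T$-modules
\[
\fc\simeq\omega_T\otimes\nu^*\omega_S^{-1}\simeq g^*\cO_X(-S).
\]
This proves the first assertion. The last follows because $LS^2=g^*L\cdot\Delta$.

If $S$ is not nef, the cone theorem gives a rational curve $C$ with $S\cdot C<0$. The scheme $\operatorname{Mor}(\bP^1,X)$ has dimension at least $L\cdot C+3>\dim\operatorname{Aut}(\bP^1)$ at the normalization of $C$ \cite[Theorem~II.1.2]{Kol}, so $C$ moves. Its deformations are negative on $S$, hence lie in $S$. A general one is not contained in $Z$. It lifts to a curve in $T$ which is not contained in $\Delta$ but has negative intersection with $\Delta$. This is absurd.
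\end{proof}

\subsection{The conductor curve is not a line}

\begin{lemm}\label{lem-line}
If $S$ is not normal and $|L|$ has no base points, then $LS^2\ge4$.
\end{lemm}

\begin{proof}
The Cartier divisor $\Delta$ on the normal surface $T$ has no isolated or embedded points. Since $\cO_Z\subset g_*\cO_\Delta$, neither has $Z$.

Let $R$ be the local ring of $S$ at a generic point of $Z$, and let $R'$ be its normalization. As $R$ is Gorenstein of dimension one, applying $\operatorname{Hom}_R(-,R)$ to $R\subset R'$ gives $R/\fc\simeq\operatorname{Ext}^1_R(R'/R,R)$, and this module has the same length as $R'/R$. Therefore
\begin{equation}\label{eq-length}
\length_R(R'/\fc)=2\length_R(R/\fc).
\end{equation}
In other words $g_*[\Delta]=2[Z]$, and so $LS^2=2\,L\cdot Z$.

Suppose that $L\cdot Z=1$. Then $Z$ is an integral curve. Two general sections of $L$ define a finite morphism $Z\to\bP^1$ of degree one, so $Z\simeq\bP^1$. Let $\cI\subset\cO_X$ be the ideal of $Z$. The surjection $\cI\to\fc$ induces a surjection of $\cO_Z$-modules
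\begin{equation}\label{eq-conormal}
\cI/\cI^2\longrightarrow\fc/\fc^2=g_*\cO_\Delta(-\Delta).
\end{equation}
The source is locally free of rank two, and the target has generic rank two by \eqref{eq-length}. So \eqref{eq-conormal} is an isomorphism.

We compare Euler characteristics. The bundle $\cI/\cI^2$ has degree $K_X\cdot Z-\deg K_Z=1$, so $\chi(\cI/\cI^2)=3$. On the other hand, Riemann--Roch on $T$ reads
\[
\chi(\cO_T(-m\Delta))=1+\tfrac12(m^2S^3-mLS^2).
\]
Since $LS^2=2$ and $S$ is nef, we obtain
\[
\chi(\cO_\Delta(-\Delta))=\chi(\cO_T(-\Delta))-\chi(\cO_T(-2\Delta))=\tfrac12(LS^2-3S^3)\le1.
\]
This contradiction shows that $L\cdot Z\ge2$.
\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem~\ref{thm-degree}]
Since $L^3$ is even, we may assume that $L^3\ge16$. Then $LS^2\ge4$ by Theorem~\ref{thm-list}(1) and Lemma~\ref{lem-line}.

If $L^2S=9$, then $\Sigma\simeq\bP^2$, so the even number $LS^2=-K_\Sigma\cdot f^*S$ is divisible by three. Then \eqref{eq-hodge} gives $L^3\le81/6<16$. Hence $L^2S\le8$, and
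\[
64\le L^3\cdot LS^2\le(L^2S)^2\le64.
\]
Thus $L^3=16$, $L^2S=8$, and equality holds in \eqref{eq-hodge}. It follows that $L\sim2S$.
\end{proof}

\section{A differential obstruction}\label{sec-obs}

\subsection{Toric complete intersections}

\begin{defi}\label{def-model}
A \emph{positive toric model} of $X$ is a closed embedding of $X$ in a smooth toric variety $P$ without torus factors, not necessarily complete, with the following properties.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $X$ is a complete intersection of divisors $N_j\subset P$, and each class $N_j|_X$ is nef and big.
\item For each torus-invariant prime divisor $D_i\subset P$, the class $D_i|_X$ is numerically nontrivial. These classes are nef, except possibly for a single divisor $D_0$, which does not contain $X$.
\end{enumerate}
\end{defi}

The next lemma is where non-normality is turned into positivity.

\begin{lemm}\label{lem-vanishing}
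Suppose that $S$ is not normal, and let $D\not\equiv0$ be a nef divisor on $X$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $H^0(\Sigma,f^*\cO_X(-D-E))=0$ for every divisor $E\ge0$ on $X$.
\item If $D$ is big, then $H^1(\Sigma,f^*\cO_X(-D))=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
By Lemma~\ref{lem-conductor}, $S$ is nef and $LS^2>0$. If $LSD=0$, the Hodge index theorem gives $LD^2<0$, which is impossible for a nef divisor. So $LSD>0$. Hence
\[
f^*L\cdot f^*(D+E)=LSD+LSE>0,
\]
and (1) follows because $f^*L$ is nef.

If $D$ is big, then $D-\varepsilon L$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor for some rational $\varepsilon>0$. Thus $(f^*D)^2=D^2S\ge\varepsilon LSD>0$. So $f^*D$ is nef and big, and (2) is the Kawamata--Viehweg vanishing theorem.
\end{proof}

For weighted complete intersections, the following argument is that of \cite[Lemma~4.8]{Gao}.

\begin{prop}\label{prop-obstruction}
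If $X$ has a positive toric model, then $S$ is normal.
\end{prop}

\begin{proof}
Suppose that $S$ is not normal. As $f$ is generically an immersion, the map
\[
\textstyle\bigwedge^2df:\ \omega_\Sigma^{-1}\longrightarrow f^*\bigwedge^2T_X\simeq f^*(\Omega^1_X\otimes\omega_X^{-1})
\]
is nonzero. By Lemma~\ref{lem-reduction}, it is a nonzero section $\alpha$ of $f^*\Omega^1_X$.

Consider the conormal sequence of $X$ and the Euler sequence of $P$ \cite[Theorem~8.1.6]{CLS}:
\begin{gather*}
0\longrightarrow\bigoplus_j\cO_X(-N_j)\longrightarrow\Omega^1_P|_X\longrightarrow\Omega^1_X\longrightarrow0,\\
0\longrightarrow\Omega^1_P\longrightarrow\bigoplus_i\cO_P(-D_i)\longrightarrow\Pic(P)\otimes_{\bZ}\cO_P\longrightarrow0.
\end{gather*}
On the $i$-th summand, the last map is multiplication by $[D_i]\otimes x_i$, where $x_i$ is the section defining $D_i$. Both are sequences of vector bundles, so they stay exact on $\Sigma$. By Lemma~\ref{lem-vanishing}(2), $\alpha$ lifts to a section of $f^*(\Omega^1_P|_X)$. We thus obtain sections $\alpha_i\in H^0(\Sigma,f^*\cO_X(-D_i))$, not all zero, with
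\begin{equation}\label{eq-euler}
\sum_i[D_i]\otimes\alpha_i\,f^*x_i=0.
\end{equation}

By Lemma~\ref{lem-vanishing}(1), $\alpha_i=0$ whenever $D_i|_X$ is nef. So the divisor $D_0$ of Definition~\ref{def-model} is present, and $\alpha_0$ is the only nonzero section. The class $[D_0]$ is not torsion, so \eqref{eq-euler} gives $f^*x_0=0$, that is, $S\subset D_0$. Since $X\not\subset D_0$, we have $D_0|_X=S+E$ with $E\ge0$. Now Lemma~\ref{lem-vanishing}(1), applied with $D=S$, gives $\alpha_0=0$. This is a contradiction.
\end{proof}

\subsection{Models in small degree}

\begin{prop}\label{prop-models}
Every threefold in Table~\ref{tab-list} has a positive toric model.
\end{prop}

\begin{proof}
\textbf{(Type I).} Let $P$ be the smooth locus of the ambient space. All the classes $N_j|_X$ and $D_i|_X$ are ample.

\smallskip\noindent
\textbf{(Type II).} The threefold $V$ is a hypersurface in the smooth locus $P'$ of a weighted projective space, or $V=P'=\bP^3$. If the center of the blow-up is cut out by forms $s_0,s_1$ of degree $m$, then
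\[
X=\{t_0s_0+t_1s_1=0\}\subset\bP^1\times V.
\]
Take $P=\bP^1\times P'$. The displayed equation has ample class on $X$. The equation of $V$, if any, has nef and big class on $X$, because $X\to V$ is birational. Each $D_i|_X$ is the pullback of an ample class under one of the surjections $X\to\bP^1$ and $X\to V$.

\smallskip\noindent
\textbf{(Type III).} Put $P'=\bP^2\times\bP^2$ if $Y=W$, and $P'=Y$ otherwise. Then $P'$ is toric, $M$ is an ample class on $P'$, and the branch divisor is cut out by some $\beta\in H^0(P',2M)$. Let $P$ be the total space of $\cO_{P'}(M)$, with fiber coordinate $w$. Then $X\subset P$ is defined by $w^2=\beta$, together with the equation of $W$ if $Y=W$. These equations have classes $2M$ and $M$, which are ample on $X$ because $X\to P'$ is finite.

The invariant divisors of $P$ are the zero section, of class $M$, and the preimages of the invariant divisors of $P'$. Those of $P'$ are numerically nontrivial on $Y$, and they are nef with the sole exception of $e\subset\Bl_p\bP^3$. The preimage of $e$ does not contain $X$.

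\smallskip\noindent
\textbf{(Type IV).} Let $P$ be the given $\bP^2$-bundle. The class $\eta=\xi+A+B$ is the tautological class of the globally generated bundle $\cO(1,1)\oplus\cO^{\oplus2}$, so it is nef, and $\eta^4=2$. Hence $X\sim2\eta+B$ is nef and $(X|_X)^3=X^4\ge16\eta^4>0$.

The invariant divisors have classes $A,A,B,B,\eta,\eta,\xi$. All but the last are nef, and the last divisor is different from $X$. None of these classes is numerically trivial on $X$, since $X$ maps onto $\bP^1\times\bP^1$ and both $\eta$ and $\xi$ have degree two on a general fiber.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $S$ is not normal. We check that Theorem~\ref{thm-list}(2) applies. If $\Pic(X)=\bZ L$, then $L^3\le L^2S\le9$, so condition (a) holds. If $L$ is divisible, then (b) holds by Theorem~\ref{thm-degree}. In the remaining case $\rho(X)\ge2$, and (c) holds by Theorem~\ref{thm-degree}. As $X$ is not a product, it appears in Table~\ref{tab-list}. This contradicts Propositions~\ref{prop-obstruction} and~\ref{prop-models}.

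So $S=T$ is normal, and it is a del Pezzo surface with at worst Du Val singularities by Lemma~\ref{lem-reduction}. Since $\Delta=0$, Lemma~\ref{lem-conductor} gives $\cO_S(S)\simeq\cO_S$, whence an exact sequence
\[
0\longrightarrow\cO_X\longrightarrow\cO_X(S)\longrightarrow\cO_S\longrightarrow0.
\]
As $H^1(X,\cO_X)=0$, we have $h^0(X,\cO_X(S))=2$, and some section of $\cO_X(S)$ has no zero on $S$. Thus $|S|$ is a pencil without base points, and $S$ is a scheme-theoretic fiber of the induced morphism $X\to\bP^1$. A general fiber $F$ is smooth, and it is connected by semicontinuity because $h^0(S,\cO_S)=1$. Finally $-K_F\sim L|_F$ is ample, so the morphism is a del Pezzo fibration.
\end{proof}

\begin{rema}[Products]
The only products allowed by Theorem~\ref{thm-degree} are $\bP^1\times F$, where $F$ is a del Pezzo surface of degree one or two. Non-normal surfaces do occur on such products; compare \cite[Proposition~4.4]{Gao}. For instance, let $F$ have degree two and let $C\in|-K_F|$ be an integral nodal curve. Then $S=\bP^1\times C$ satisfies \eqref{eq-rigid} and has $LS^2=4$, so Lemma~\ref{lem-line} is sharp. Here $X$ is a divisor of bidegree $(0,4)$ in $\bP^1\times\bP(1^3,2)$. Its equation has a class which is nef but not big, so bigness cannot be dropped from Definition~\ref{def-model}.
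\end{rema}

\end{document}
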